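\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Markov bridges with measurable coefficients]{Markov bridges with measurable coefficients: SDE representation for every endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ solve a well-posed stochastic differential equation (SDE) with Borel coefficients. We show that if the coefficients are bounded and elliptic near $(T,z)$, and $z$ is in the support of $X_T$, then $X$ has a unique bridge to $z$ at time $T$. No transition density is assumed, and the diffusion may degenerate away from $z$. The bridge is the limit of the laws conditioned on any sets of positive probability shrinking to $z$, and it solves the $h$-transformed SDE on $[0,T]$. The construction extends to arbitrary terminal laws carried by such points. For degenerate endpoints we prove the representation theorem of \c{C}etin and Danilova without its continuity and smoothness assumptions, and with its two alternative bounds replaced by a single weaker one. An example shows that this last bound cannot be dropped.
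\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the construction of a diffusion that starts at $x$ and is conditioned to be at $z$ at time $T$, for every $z$ rather than almost every $z$. The model case is the Brownian bridge, which solves
\[
X_t=x+W_t+\int_0^t\frac{z-X_u}{T-u}\,du .
\]
For a diffusion with drift $b$, covariance $a=\sigma\sigma^*$ and transition density $p$ with respect to a measure $m$, Doob's transform suggests the equation
\begin{equation}\label{e:intro}
dX_t=\Big\{b+a\frac{\nabla h}{h}\Big\}(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad h(t,y)=p(T-t,y,z).
\end{equation}
To justify it one has to give a meaning to $h$ at the single point $z$, differentiate $h$, and show that the solution converges to $z$.

Bridge laws were constructed by Fitzsimmons, Pitman and Yor \cite{FPY} under duality, and were studied by Chaumont and Uribe Bravo \cite{CU} for Feller processes with continuous densities. Our starting point is the theorem of \c{C}etin and Danilova \cite[Theorem 2.2]{CD}, which gives a weak solution of \eqref{e:intro} ending at $z$. They assume that the laws of the diffusion are weakly continuous in the starting point, that $h$ is $C^{1,2}$, that the Chapman--Kolmogorov equations hold, and that
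\begin{equation}\label{e:dual}
\lim_{t\to0}\int_{|y-z|\ge r}p(t,y,z)\,p(s-t,x,y)\,m(dy)=0,\qquad r,s>0 .
\end{equation}
They also need one of the bounds
\begin{equation}\label{e:CD}
\sup_{|y-z|\ge r,\ t\le T}p(t,y,z)<\infty,\qquad
\sup_{\alpha>0,\ y\in K}\alpha\int_0^\infty e^{-\alpha t}p(t,y,z)\,dt<\infty,
\end{equation}
for all $r>0$, respectively all compact $K\not\ni z$. The second bound comes with further conditions on $p$.

Later work on the closed time interval relies on estimates of the heat kernel. Li \cite{Li} treats a class of hypoelliptic bridges and G\"uneysu \cite{Gu} treats Brownian bridges on complete manifolds. Most recently, Ishitani \cite{Is} has obtained the equation on $[0,T]$, with conditioning drift in $L^q$ for $q<2$, for bounded, uniformly elliptic coefficients that are Lipschitz in space. His main subject is conditioning to stay in a moving domain, which we do not consider.

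Our main result, Theorem \ref{t:ell}, removes all assumptions on the transition function when the coefficients are bounded and elliptic near the terminal point. They need only be measurable, and nothing beyond well-posedness and local boundedness of $\sigma$ is asked of them elsewhere. In this generality $X_T$ may have a singular law \cite{FK}, so $h$ has to be constructed. We obtain it from a ratio limit theorem. Although $h$ need not be smooth, we show that \eqref{e:intro} holds with the classical gradient wherever the diffusion is elliptic. We also treat arbitrary terminal laws, whereas \cite{CD} considers absolutely continuous laws (weak conditioning) and point masses (strong conditioning).

Without ellipticity, the natural question is whether the necessary condition \eqref{e:dual} is also sufficient. Theorem \ref{t:gen} shows that it is if $\int_0^\delta p(t,\cdot,z)\,dt$ is bounded on a sequence of spheres shrinking to $z$. This follows from either bound in \eqref{e:CD}, and no continuity or smoothness is needed. Theorem \ref{t:ce} shows that in general the answer is negative, even under all the remaining assumptions of \cite{CD}.

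Several of our tools are borrowed. The analytic input is the Harnack inequality of Krylov and Safonov \cite{KS}. Its use to bound kernel functions is familiar from the boundary theory of parabolic equations \cite{FGS,SY}, and Escauriaza \cite{Es} has estimated the fundamental solution of globally elliptic operators with measurable coefficients and no drift. The identity between entropy and energy that we use is F\"ollmer's \cite{Fo}. It replaces two-sided kernel estimates in our proof of uniqueness, which is why ellipticity is needed only near the endpoint. The existence of a Markovian integrand is a form of Motoo's theorem \cite{CJPS}; see also \cite{AB} for the use of predictable representation in conditioning degenerate diffusions. Almost everywhere differentiability of solutions belongs to the regularity theory of viscosity solutions \cite{Wa}. We give a direct proof, because we must also identify the gradient with the integrand.

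Section \ref{s:main} states the results and gives examples. Sections \ref{s:weak} and \ref{s:strong} contain the proofs and a result on strong solutions. Auxiliary lemmas are proved in the appendices.

\section{Main results and examples}\label{s:main}

Fix $T<\infty$, a closed set $\bE\subset\R^d$ and $x\in\bE$. Let $X$ be the coordinate process and $(\cB_t)$ its natural filtration. We write $B_r(z)$ for the open ball and $S_r(z)=\{y\in\bE:|y-z|=r\}$. A function is smooth on a subset of $\R\times\R^d$ if it is locally the restriction of a smooth function. The following assumption is in force throughout. By the equivalence of weak solutions and local martingale problems, it is implied by \cite[Assumption 2.1]{CD}.

\begin{assumption}\label{a:wp}
The maps $b:[0,T]\times\bE\to\R^d$ and $\sigma:[0,T]\times\bE\to\R^{d\times d}$ are Borel, and $\sigma$ is locally bounded. For every $(s,y)$ the equation
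\begin{equation}\label{e:sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_s=y,
\end{equation}
has an $\bE$-valued weak solution on $[s,T]$, and its law $P^{s,y}$ is unique.
\end{assumption}

Put $P^x=P^{0,x}$ and $M_t=X_t-X_s-\int_s^tb(u,X_u)\,du$. We use two standard consequences of well-posedness. The family $(P^{s,y})$ is Borel and is strong Markov for the augmented filtration $(\cF_t)$, see \cite[Chapter 6]{SV}. Every $P^{s,y}$-local martingale is a constant plus a stochastic integral with respect to $M$, see \cite[Theorem III.4.29]{JS}.

\begin{definition}
An \emph{$h$-function} is a Borel map $h:[0,T)\times\bE\to[0,\infty]$ such that $h(s,y)=E^{s,y}h(t,X_t)$ whenever $s\le t<T$. A \emph{gradient} of $h$ is a Borel map $Dh$ with values in $\R^d$ such that, whenever $h(s,y)<\infty$,
\[
h(t,X_t)=h(s,y)+\int_s^tDh(u,X_u)\cdot dM_u,\qquad s\le t<T,\quad P^{s,y}\text{-a.s.}
\]
\end{definition}

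If $0<h(s,y)<\infty$, there is a unique law $Q^{h;s,y}$ on $C([s,T),\bE)$ with density $h(t,X_t)/h(s,y)$ with respect to $P^{s,y}$ on each $\cB_t$, $t<T$, by \cite[Theorem 1.3.5]{SV}. We write $Q^h=Q^{h;0,x}$. We call $Q^h$ a \emph{bridge to $z$} if $X_t\to z$ as $t\uparrow T$, $Q^h$-a.s. The equation we study is
\begin{equation}\label{e:br}
X_t=x+\int_0^t\Big\{b+a\frac{Dh}{h}\Big\}(u,X_u)\,du+\int_0^t\sigma(u,X_u)\,dW_u ,
\end{equation}
with $Dh/h=0$ where $h\in\{0,\infty\}$. Put $\theta=\sigma^*Dh/h$ and $\theta_u=\theta(u,X_u)$. A solution has \emph{finite energy} if $\int_0^t|\theta_u|^2du<\infty$ a.s.\ for every $t<T$.

\begin{definition}
A point of $(0,T]\times\operatorname{int}\bE$ is \emph{elliptic} if, for some $\Lambda\ge1$,
\begin{equation}\label{e:ell}
\Lambda^{-1}I\le a\le\Lambda I,\qquad |b|\le\Lambda
\end{equation}
on a neighbourhood of that point in $[0,T]\times\R^d$.
\end{definition}

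We begin with the half-open interval.

\begin{theorem}\label{t:h}
Let $h$ be an $h$-function with $0<h(0,x)<\infty$.
\begin{enumerate}
\item $h$ has a gradient. One may take $Dh=\nabla h$ on any relatively open set where $h$ is $C^{1,2}$, and also on the set of elliptic points. More precisely, if $h(s,y)<\infty$, then $P^{s,y}$-a.s., for almost every $t$ at which $(t,X_t)$ is elliptic, $h(t,\cdot)$ is differentiable at $X_t$ and $\nabla h(t,X_t)=Dh(t,X_t)$.
\item Equation \eqref{e:br} has a weak solution of finite energy on $[0,T)$, and every such solution has law $Q^h$. It satisfies $\inf_{u\le t}h(u,X_u)>0$ for $t<T$, and is strong Markov with transition function $h(s,y)^{-1}h(t,v)P^{s,y}(X_t\in dv)$.
\item If $\theta$ is locally bounded on a relatively open set $G\subset[0,T)\times\bE$ that $(t,X_t)$ does not leave under $Q^h$, then every weak solution has law $Q^h$. This applies with $G=\{h>0\}$ if $h\in C^{1,2}([0,T)\times\bE)$.
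\end{enumerate}
\end{theorem}

If $Q^h$ is a bridge to $z$, then $X_t\to z$ in $Q^h$-probability, that is,
\begin{equation}\label{e:D}
\lim_{t\uparrow T}E^x\big[h(t,X_t);\,|X_t-z|\ge r\big]=0,\qquad r>0 .
\end{equation}
For $h(t,y)=p(T-t,y,z)$ this is \eqref{e:dual} for the single value $s=T$.

\begin{theorem}\label{t:gen}
Let $z\in\bE$ and let $h$ be an $h$-function with $0<h(0,x)<\infty$. Suppose that there are arbitrarily small $r>0$ for which one of the following holds with some $\delta=\delta(r)\in(0,T)$.
\begin{itemize}
\item[(i)] $h$ is bounded on $[T-\delta,T)\times S_r(z)$.
\item[(ii)] The coefficients do not depend on time, $X$ has a finite Borel transition density $p$ with respect to a $\sigma$-finite measure $m$, $h(t,y)=p(T-t,y,z)$, and
\begin{equation}\label{e:B}
\sup_{y\in S_r(z)}\int_0^\delta p(s,y,z)\,ds<\infty .
\end{equation}
\end{itemize}
Then $Q^h$ is a bridge to $z$ if and only if \eqref{e:D} holds. In that case \eqref{e:br} holds on $[0,T]$ with $X_T=z$, the drift integral at $T$ being the limit of the integrals over $[0,t]$.
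\end{theorem}

\begin{remark}
Each bound in \eqref{e:CD} implies \eqref{e:B}; for the second, the value $\alpha=1$ is enough. Thus weak continuity, the smoothness of $h$, and condition (3) of \cite[Theorem 2.2]{CD} are not needed for the construction of the bridge.
\end{remark}

We now come to the main result. Let $\bS_x$ be the set of those $z$ in the support of $P^x(X_T\in\cdot)$ for which $(T,z)$ is elliptic.

\begin{theorem}\label{t:ell}
For every $z\in\bS_x$ there is an $h$-function $h^z$ with the following properties.
\begin{enumerate}
\item If $\eps_n\to0$ and $\Gamma_n\subset B_{\eps_n}(z)$ are Borel sets with $P^x(X_T\in\Gamma_n)>0$, then
\[
\frac{P^{t,y}(X_T\in\Gamma_n)}{P^x(X_T\in\Gamma_n)}\longrightarrow h^z(t,y)
\]
uniformly on $[0,s]\times\bE$ for every $s<T$. The map $z\mapsto h^z$ is continuous in the same sense.
\item $P^{x\to z}:=Q^{h^z}$ is a bridge to $z$, and is the weak limit of $P^x(\,\cdot\,|X_T\in\Gamma_n)$ on $C([0,T],\bE)$. It solves \eqref{e:br} on $[0,T]$ with an absolutely convergent drift integral, and
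\[
E^{x\to z}\int_0^T|\theta_u|^q\,du<\infty,\qquad 1\le q<2 .
\]
\item Let $\mu$ be any probability measure on $\bS_x$, and put $h^\mu=\int h^z\mu(dz)$. Then $Q^{h^\mu}=\int P^{x\to z}\mu(dz)$ solves \eqref{e:br} on $[0,T]$ with an absolutely convergent drift integral, and $X_T$ has law $\mu$. If $g$ is any $h$-function with $0<g(0,x)<\infty$ such that the law of $X_t$ under $Q^g$ converges weakly to $\mu$ as $t\uparrow T$, then $Q^g=Q^{h^\mu}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) with $\mu$ a point mass shows that, for $z\in\bS_x$, condition \eqref{e:D} alone is necessary and sufficient for $Q^h$ to be a bridge to $z$, and that the bridge is unique. Part (3) with $g(t,y)=P^{t,y}(X_T\in\bS_x)$ shows that $P^{x\to z}$ is a version of $P^x(\,\cdot\,|X_T=z)$ on $\bS_x$.

If there happens to be a density that is continuous at $z$ in its terminal variable, with $p(T,x,z)>0$, then part (1) gives $h^z(t,y)=p(T-t,y,z)/p(T,x,z)$. The Chapman--Kolmogorov equations at $z$ and \eqref{e:D} then follow and need not be assumed.
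\end{remark}

At a degenerate endpoint some bound is indispensable.

\begin{theorem}\label{t:ce}
On $\bE=\R\times[0,\infty)^2$ there are continuous time-independent coefficients, satisfying Assumption \ref{a:wp} for every $T$, with the following properties.
\begin{enumerate}
\item $P^y$ is weakly continuous in $y$.
\item There is a transition density $p$ with respect to an atomless $\sigma$-finite measure $m$ for which the Chapman--Kolmogorov equations and \eqref{e:dual} hold for all starting and terminal points.
\item $p(\cdot,\cdot,0)$ is $C^\infty$ on $(0,\infty)\times\bE$ and is positive on $(0,\infty)\times\operatorname{int}\bE$.
\item For every $T>0$ and $x\in\operatorname{int}\bE$, the unique weak solution of \eqref{e:intro} on $[0,T)$ with $z=0$ almost surely has no limit as $t\uparrow T$.
\end{enumerate}
\end{theorem}

Hence \cite[Theorem 2.2]{CD} becomes false if \eqref{e:CD} is omitted. As in that theorem, $p$ is not required to be continuous in its terminal variable.

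We close the section with two classes of examples.

\begin{example}\label{x:cont}
Let $\bE=\R^d$, let $a$ be continuous and positive definite, let $b$ be locally bounded, and suppose that there is no explosion. Then Assumption \ref{a:wp} holds \cite[Chapter 10]{SV}. Every point of $(0,T]\times\R^d$ is elliptic, and Harnack's inequality gives $\bS_x=\R^d$. So the bridge exists for every pair $(x,z)$ and for every terminal law. This class contains the singular transition functions of \cite{FK}.

By the interior $W^{1,2}_q$ theory \cite[Chapter VII]{Lb} and the It\^o--Krylov formula, $h^z$ is continuous and has a locally bounded spatial gradient. This holds up to $t=0$, which is not part of the parabolic boundary. By Theorem \ref{t:h}(3), $P^{x\to z}$ is therefore the law of every weak solution of \eqref{e:br}.
\end{example}

\begin{example}
Let $a$ and $b$ be merely Borel and satisfy \eqref{e:ell} on $[0,T]\times\R^d$. Assumption \ref{a:wp} holds if $d=1$, and also if $d=2$ and $a$ does not depend on time \cite[Section 7.3]{SV}. Again $\bS_x=\R^d$, and every bridge solves \eqref{e:br} on $[0,T]$ with the classical gradient of $h^z$. Here we assert weak uniqueness only among solutions of finite energy.
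\end{example}

\section{Weak conditioning}\label{s:weak}

On each interval $[0,t]$ with $t<T$, the law $Q^h$ is an absolutely continuous change of $P^x$. We first identify its density as a stochastic integral.

\begin{lemma}\label{l:grad}
Every $h$-function has a gradient.
\end{lemma}

\begin{proof}
Let $h(s,y)<\infty$ and $N_t=h(t,X_t)$. The strong Markov property gives $N_\tau=E^{s,y}[N_t|\cF_\tau]$ for stopping times $s\le\tau\le t<T$. Since $N$ is optional, the section theorem shows that it is indistinguishable from its right-continuous version. Hence $N=N_s+\int Z\cdot dM$ for a predictable $Z$, which may depend on $(s,y)$.

Let $C_{t,t'}=\int_t^{t'}a(u,X_u)Z_u\,du$ be the covariation of $N$ and $X$ over $[t,t']$. It is the limit in probability of sums of products of increments of $h(\cdot,X)$ and $X$ in that interval. Therefore
\[
\gamma_n(t,v)=E^{t,v}\arctan(nC_{t,t+1/n}),
\]
taken componentwise, is Borel on $\{h<\infty,\ t+1/n<T\}$. The Markov property gives
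\[
\gamma_n(t,X_t)=E^{s,y}[\arctan(nC_{t,t+1/n})|\cF_t].
\]
For almost every $t$ we have $nC_{t,t+1/n}\to a(t,X_t)Z_t$ a.s., and the limit is $\cF_t$-measurable. Thus $\tan\gamma_n(t,X_t)\to a(t,X_t)Z_t$ a.s.

Let $a^+$ be the pseudo-inverse of $a$. Put $Dh=a^+\lim_n\tan\gamma_n$ where the limit exists, and $Dh=0$ elsewhere. Since $\sigma^*a^+a=\sigma^*$, we get $\sigma^*Dh=\sigma^*Z$ along the path for almost every $t$. So $Dh(t,X_t)$ and $Z_t$ have the same integral with respect to $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:h}]
Part (1) follows from Lemma \ref{l:grad}, from It\^o's formula applied locally where $h$ is $C^{1,2}$, and from Lemma \ref{l:diff} in Appendix \ref{s:diff}.

By optional stopping, for every $(\cB_t)$-stopping time $\tau$ and $\Gamma\in\cB_\tau$,
\begin{equation}\label{e:opt}
h(s,y)\,Q^{h;s,y}(\Gamma\cap\{\tau<T\})=E^{s,y}[h(\tau,X_\tau);\,\Gamma\cap\{\tau<T\}] .
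\end{equation}
This gives the strong Markov property and the transition function. It also shows that the continuous martingale $N_t=h(t,X_t)$ does not reach zero under $Q^h$. Hence $\int_0^t|\theta_u|^2du=\int_0^tN_u^{-2}d\langle N\rangle_u<\infty$ for $t<T$.

By Girsanov's theorem, $M-\int\sigma\theta\,du$ is a $Q^h$-local martingale on $[0,T)$ with covariation $\int a\,du$. On an extension of the space it equals $\int\sigma\,dW$ for a Brownian motion $W$. This is \eqref{e:br}. It\^o's formula also gives
\begin{equation}\label{e:log}
\log\frac{h(t,X_t)}{h(0,x)}=\int_0^t\theta_u\cdot dW_u+\frac12\int_0^t|\theta_u|^2du .
\end{equation}
The stochastic integral is the integral of $Dh/h$ against the martingale part of $X$. So \eqref{e:log} holds for every solution with law $Q^h$.

For uniqueness, fix $t<T$ and a weak solution. Let $\rho\le t$ be a $(\cB_u)$-stopping time for which $\int_0^\rho|\theta_u|^2du$ is bounded. Change the measure by $\exp(-\int_0^\rho\theta\cdot dW-\frac12\int_0^\rho|\theta|^2du)$. Then $X$ solves \eqref{e:sde} until $\rho$, and continuing it with $P^{\rho,X_\rho}$ gives a solution on $[0,T]$. Hence, under the new measure, the stopped process has the same law as under $P^x$. The inverse density
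\[
\exp\Big(\int_0^\rho\frac{Dh}{h}(u,X_u)\cdot dM_u-\frac12\int_0^\rho|\theta_u|^2du\Big)
\]
is a functional of the stopped process. So the original law of the stopped process does not depend on the solution.

For solutions of finite energy take $\rho_n=t\wedge\inf\{s:\int_0^s|\theta_u|^2du=n\}$, which equals $t$ for large $n$. This proves (2). For (3), exhaust $G$ by relatively open sets $G_n$ with compact closure in $G$, and let $\rho_n$ be the minimum of $t$ and the exit time from $G_n$. The event $\{\rho_n=t\}$ is determined by the stopped path, and its $Q^h$-probability tends to one. Hence any solution has law $Q^h$ on $\cB_t$.
\end{proof}

\section{Strong conditioning}\label{s:strong}

It remains to understand $Q^h$ as $t\uparrow T$. In the degenerate case we count the crossings of an annulus around $z$.

\begin{proof}[Proof of Theorem \ref{t:gen}]
We have seen that \eqref{e:D} is necessary. Assume it, and fix $r$ and $\delta$ as in the statement. Let $J$ be the event that $X$ visits both $S_r(z)$ and $\overline B_{r/2}(z)$ at times arbitrarily close to $T$. It suffices to prove that $Q^h(J)=0$. Indeed, by \eqref{e:D}, $X$ converges to $z$ a.s.\ along a sequence of times increasing to $T$. Off $J$ it therefore eventually avoids $S_r(z)$, and by continuity it stays in $B_r(z)$. As $r$ can be arbitrarily small, $X_t\to z$.

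Starting from a given time, let $\tau_1$ be the first visit to $S_r(z)$. Let $\tau_{n+1}$ be the first visit to $S_r(z)$ that follows a visit to $\overline B_{r/2}(z)$ after $\tau_n$. Then $J=\bigcap_n\{\tau_n<T\}$. A path that is continuous on a compact interval has only finitely many $\tau_n$ in it.

\emph{Case (i).} Count from time $T-\delta$. By \eqref{e:opt}, $Q^h(\tau_n<T)\le CP^x(\tau_n<T)\to0$.

\emph{Case (ii).} For $0<s\le T$ put $k(s,y)=p(s,y,z)\,Q^{h;T-s,y}(J)$, with $k=0$ where $p(s,y,z)=0$. By \eqref{e:opt} and time homogeneity, $k$ is the decreasing limit
\[
k(s,y)=\lim_nE^y[p(s-\tau_n,X_{\tau_n},z);\,\tau_n<s],
\]
so it is Borel. By Fubini's theorem and \eqref{e:B}, for every $y$,
\[
\int_0^\delta k(s,y)\,ds\le C\,P^y(\tau_n<\delta)\longrightarrow0 .
\]
Hence there is $s\in(0,\delta)$ such that $k(s,\cdot)=0$ $m$-a.e. The Markov property of $Q^h$ now gives
\[
k(T,x)=\int p(T-s,x,y)\,k(s,y)\,m(dy)=0 .
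\]

Finally, a convergent path is bounded, so $\int_0^t\sigma\,dW$ converges as $t\uparrow T$. The drift integral then converges as well.
\end{proof}

We turn to elliptic endpoints. We continue $X$ after time $T$ as a Brownian motion in $\R^d$, so that \eqref{e:ell} holds in a full neighbourhood of each elliptic point. A locally bounded Borel function $u$ on an open space-time set $G$ is \emph{caloric} if $u(t,y)=E^{t,y}u(\tau,X_\tau)$ whenever the path stopped at the stopping time $\tau$ remains in a fixed compact subset of $G$. We use the Krylov--Safonov estimates in the following form, in which \eqref{e:ell} is assumed on $G$.

\begin{itemize}
\item[(H1)] A uniformly bounded family of caloric functions on $G$ is equicontinuous on compact subsets of $G$.
\item[(H2)] Let $K\ge1$, $r\le1$, $r^2/K\le t'-t\le Kr^2$ and $|y'-y|\le Kr$. Suppose that $G$ contains $(s-r^2/K,s+r^2/K)\times B_{r/K}(v)$ for every $(s,v)$ on the segment from $(t,y)$ to $(t',y')$. Then $u(t',y')\le C(d,\Lambda,K)\,u(t,y)$ for every caloric $u\ge0$ on $G$.
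\end{itemize}

These estimates are due to \cite{KS}. For caloric functions of strong Markov diffusions with measurable coefficients see \cite{Ya} and \cite[Section 4]{Kr}. The proofs involve only the process stopped on leaving a cylinder, and (H2) follows from the version for cylinders by a chain of bounded length.

We also use a consequence of Chebyshev's inequality. If $\ell\le1$ and \eqref{e:ell} holds on $[t,t+\ell]\times B_r(y)$, then
\begin{equation}\label{e:cheb}
P^{t,y}\big(X\text{ leaves }B_r(y)\text{ by time }t+\ell\big)\le C(d,\Lambda)\,\ell/r^2 .
\end{equation}

Fix $z\in\bS_x$ and write $B_r=B_r(z)$. Choose $R_0<1\wedge\sqrt T$ such that $B_{2R_0}\subset\bE$ and \eqref{e:ell} holds on $[T-R_0^2,T]\times B_{2R_0}$. Since $P^x(X_T\in B_{R_0})>0$ and paths are continuous, there is $s_1\in(T-R_0^2,T)$ with
\begin{equation}\label{e:reach}
P^x(X_{s_1}\in B_{R_0})>0 .
\end{equation}
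Choose $R>0$ with $T-9R^2>s_1$. For $t\le T$ put $\varrho(t,y)=\max\{\sqrt{T-t},|y-z|\}$, and let $\tau_r$ be the hitting time of $\{\varrho\le r\}$.

Let $\cU_\eps(z)$ be the set of functions of the form
\[
u(t,y)=E^{t,y}f(X_{s})\quad(t\le s),\qquad u(t,y)=0\quad(t>s),
\]
where $T-\eps^2\le s\le T$, the function $f\ge0$ is bounded, Borel and zero off $B_\eps$, and $u(0,x)=1$. The ratios in Theorem \ref{t:ell}(1) belong to $\cU_{\eps_n}(z)$.

\begin{lemma}\label{l:bound}
There are constants $C$, $\nu$ and $C_r$, independent of $\eps$, such that for $4\eps\le r\le R$ and $u\in\cU_\eps(z)$,
\begin{align}
u(t,y)&=E^{t,y}[u(\tau_r,X_{\tau_r});\,\tau_r\le T]\le Cr^{-\nu}&&\text{if }\varrho(t,y)\ge r,\label{e:rep}\\
u(t,y)&\le C_r(T-t)&&\text{if }|y-z|\ge2r,\ T-r^2\le t\le T.\label{e:small}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau$ be a bounded stopping time up to which the path avoids $\{\varrho\le\eps\}$. On $\{\tau>s\}$ we have $f(X_s)=0=u(\tau,X_\tau)$. So optional stopping at $\tau\wedge s$ gives $u(t,y)=E^{t,y}u(\tau,X_\tau)$ for $t\le s$, and this is trivial for $t>s$. Thus $u$ is caloric off $\{\varrho\le\eps\}$, also across time $T$, and the equality in \eqref{e:rep} holds for all $r\in(\eps,R]$. Since $\varrho=r$ at time $\tau_r$, it follows that
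\[
\sup_{\{\varrho\ge r\}}u=\sup_{\{\varrho=r\}}u=:L(r).
\]

Let $2\eps\le r\le R$ and $\varrho(t,y)=r$. Consider the segments from $(T-4r^2,z)$ to $(T-2r^2,y)$ and from there to $(t,y)$. On both of them $\varrho\ge r$, so the cylinders in (H2) with $K=4$ avoid $\{\varrho\le r/2\}$. Hence
\[
L(r)\le C_1u(T-4r^2,z),\qquad C_1=C_1(d,\Lambda)>1 .
\]
In particular $L(r)\le C_1L(2r)$ if $2r\le R$. By (H2) again, $u(T-4R^2,z)\le Cu(s_1,y)$ for all $y\in B_{R_0}$. Since $E^xu(s_1,X_{s_1})=1$, \eqref{e:reach} gives $L(R)\le C$. Iterating along the radii $2^{-j}R$ proves \eqref{e:rep} with $\nu=\log_2C_1$.

In the situation of \eqref{e:small}, a path with $\tau_r\le T$ must reach $S_{3r/2}(z)$ and then move a distance $r/2$ within time $T-t$. So \eqref{e:small} follows from \eqref{e:rep} and \eqref{e:cheb}.
\end{proof}

The next lemma says that two bridges of polynomial growth cannot be mutually singular.

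\begin{lemma}\label{l:overlap}
Let $h$ be an $h$-function such that, for some $C$ and $\nu>0$,
\begin{equation}\label{e:poly}
h(0,x)=1,\qquad h(t,y)\le C(T-t)^{-\nu}\quad\text{on }[0,T)\times\bE .
\end{equation}
Then $E^{Q^h}\int_0^T|\theta_u|^qdu<\infty$ for $1\le q<2$. If $h'$ is another such function, and $Q^h$ and $Q^{h'}$ are both bridges to $z$, then
\[
\limsup_{t\uparrow T}E^x[(h\wedge h')(t,X_t)]>0 .
\]
\end{lemma}

\begin{proof}
Put $t_k=T(1-4^{-k})$ and $e_k=E^{Q^h}\int_{t_k}^{t_{k+1}}|\theta_u|^2du$. Localise the stochastic integral in \eqref{e:log}, take expectations and use \eqref{e:poly}. This gives $\sum_{k<n}e_k\le Cn$ for $n\ge1$. By H\"older's inequality,
\[
E^{Q^h}\int_{t_k}^{t_{k+1}}|\theta_u|^qdu\le C\,2^{-k(2-q)}e_k^{q/2},
\]
and the first claim follows by summation.

Taking $q=1$ gives $E^{Q^h}\int_{t_k}^T|\theta_u|\,du\le C2^{-k}c_k$, where $c_k=\sum_{i\ge0}2^{-i}\sqrt{e_{k+i}}$. By the Cauchy--Schwarz inequality,
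\[
\sum_{k<n}c_k\le\sum_{i\ge0}2^{-i}\sqrt{Cn(n+i)}\le C'n .
\]
The same holds for the numbers $c_k'$ attached to $h'$. Hence $\liminf_k(c_k+c_k')<\infty$.

Let $\Delta_k=\sup_{t_k\le t<T}|X_t-z|$, with $k$ large. On $\{\Delta_k<R_0\}$ we have, for $t\ge t_k$,
\[
z-X_t=\int_t^T(b+\sigma\theta)(u,X_u)\,du+\int_t^T\mathbf 1_{B_{R_0}}(X_u)\,\sigma(u,X_u)\,dW_u .
\]
By \eqref{e:ell} and the inequalities of Doob and Markov,
\[
Q^h(\Delta_k\ge K2^{-k})\le Q^h(\Delta_k\ge R_0)+C(1+c_k)/K .
\]
The first term on the right tends to zero. So there are a constant $K$ and infinitely many $k$ for which $\{\Delta_k<K2^{-k}\}$ has probability at least $1/2$ under both $Q^h$ and $Q^{h'}$.

Take such a $k$, large enough for (H2) to apply. Put $B=B_{K2^{-k}}$ and $m_k=\inf_Bh(t_k,\cdot)$. By (H2), $h(t_{k+1},\cdot)\le C_2m_k$ on $B$, with $C_2$ independent of $k$. Therefore
\[
\tfrac12\le E^x[h(t_{k+1},X_{t_{k+1}});\,X_{t_k}\in B,\ X_{t_{k+1}}\in B]\le C_2m_kP^x(X_{t_k}\in B).
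\]
The same inequality holds for $m_k'=\inf_Bh'(t_k,\cdot)$. Hence
\[
E^x[(h\wedge h')(t_k,X_{t_k})]\ge(m_k\wedge m_k')P^x(X_{t_k}\in B)\ge\frac1{2C_2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ell}]
\emph{Step 1: limit points.} Let $u_n\in\cU_{\eps_n}(z)$ with $\eps_n\to0$. By \eqref{e:rep} and (H1), a subsequence converges uniformly on each compact set $\{\varrho=2^{-j}R\}$. By the equality in \eqref{e:rep}, it converges uniformly on each set $\{\varrho\ge r\}$, and so on each $[0,s]\times\bE$ with $s<T$. The limit $h$ is therefore an $h$-function with $h(0,x)=1$. It inherits \eqref{e:rep} and \eqref{e:small}, with $h(T,y)=0$ for $y\ne z$. In particular it satisfies \eqref{e:poly}.

Let $r\le R$ and $T-r^2\le t<T$. Apply \eqref{e:opt} and \eqref{e:small} at the first time $u\ge t$ at which $|X_u-z|\ge2r$. This gives
\begin{equation}\label{e:tight}
Q^h\Big(\sup_{t\le u<T}|X_u-z|>2r\Big)\le C_r(T-t).
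\end{equation}
Hence $Q^h$ is a bridge to $z$.

\emph{Step 2: there is only one limit point.} Let $h$ and $h'$ be limits as in Step 1, possibly of different sequences. Define the increasing limits
\[
g_\pm(s,y)=\lim_{t\uparrow T}E^{s,y}(h-h')^\pm(t,X_t).
\]
These are $h$-functions with $g_+\le h$, $g_-\le h'$ and $g_+-g_-=h-h'$. In particular $g_+(0,x)=g_-(0,x)=:c$. Since $g_+\wedge g_-=g_+-(h-h')^+$, we have
\[
E^x[(g_+\wedge g_-)(t,X_t)]=c-E^x(h-h')^+(t,X_t)\longrightarrow0 .
\]
Suppose that $c>0$. Then $g_\pm/c$ satisfy \eqref{e:poly}. Moreover $Q^{g_+}\le Q^h/c$ and $Q^{g_-}\le Q^{h'}/c$, so both laws are bridges to $z$. This contradicts Lemma \ref{l:overlap}.

Thus $c=0$. By \eqref{e:reach}, each of $g_\pm(s_1,\cdot)$ vanishes somewhere in $B_{R_0}$. By (H2), $g_\pm=0$ on $(s_1,T)\times B_{R_0}$. So $h=h'$ on $\{0<\varrho\le R\}$, and by \eqref{e:rep} everywhere. Call this function $h^z$. We have proved that, for every $s<T$,
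\begin{equation}\label{e:unif}
\lim_{\eps\to0}\ \sup_{u\in\cU_\eps(z)}\ \sup_{[0,s]\times\bE}|u-h^z|=0 .
\end{equation}
If $z'\in B_\eps(z)\cap\bS_x$, then $h^{z'}$ is a limit of elements of $\cU_\eps(z)$. Hence \eqref{e:unif} also gives continuity in $z$, and (1) is proved.

The conditional laws in (2) converge to $P^{x\to z}$ in total variation on each $\cB_s$, $s<T$. For large $n$ they satisfy \eqref{e:tight}, by the same proof. So they converge weakly on $C([0,T],\bE)$. The moment bound comes from Lemma \ref{l:overlap}. The drift is absolutely integrable because $\sigma$ is bounded along the path and $b$ is bounded near $(T,z)$. This proves (2).

\emph{Step 3: existence for a general terminal law.} By Fubini's theorem, $h^\mu$ is an $h$-function and $Q^{h^\mu}=\int P^{x\to z}\mu(dz)$. So $X_T=\lim_{t\uparrow T}X_t$ exists and has law $\mu$. The relatively closed sets
\[
\{z\in\bS_x:\ h^z(t,y)\le nT^n(T-t)^{-n}\text{ for all }(t,y)\},\qquad n\ge1,
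\]
cover $\bS_x$. Hence $\mu$ is a countable convex combination of laws $\mu_n$ for which $h^{\mu_n}$ satisfies \eqref{e:poly}. As in Step 2, Lemma \ref{l:overlap} shows that $X$ is a semimartingale on $[0,T]$ under each $Q^{h^{\mu_n}}$. The semimartingale property is preserved by countable convex combinations of laws \cite[Theorem II.3]{Pr}. Under $Q^{h^\mu}$ the finite variation part of $X$ is the drift integral in \eqref{e:br}, which therefore converges absolutely.

\emph{Step 4: uniqueness for a general terminal law.} Let $g$ be as in (3), normalised by $g(0,x)=1$. Fix $(s,y)$, $\eta>0$ and a compact set $K\subset\bS_x$. Cover $K$ by finitely many balls $B_{\eps_i}(z_i)$, with $z_i\in K$, for which the supremum in \eqref{e:unif} is at most $\eta$. Choose continuous $\varphi_i\ge0$, vanishing off these balls, with $\sum_i\varphi_i\le1$ and with equality on $K$.

For $t$ close to $T$, apply \eqref{e:unif} to the normalised terminal functions $\varphi_i\,(g(t,\cdot)\wedge n)$ and let $n\to\infty$. This gives
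\[
E^{s,y}[\varphi_i(X_t)g(t,X_t)]\ge(h^{z_i}(s,y)-\eta)\,E^{Q^g}\varphi_i(X_t),
\]
an inequality that is trivial if the last expectation is zero. Summing over $i$ and letting $t\uparrow T$, we obtain
\[
g(s,y)\ge\sum_i(h^{z_i}(s,y)-\eta)\int\varphi_i\,d\mu\ge\int_Kh^z(s,y)\,\mu(dz)-2\eta .
\]
Hence $g\ge h^\mu$. Both $g(s,X_s)$ and $h^\mu(s,X_s)$ have $P^x$-expectation one, so they agree a.s. Thus $Q^g=Q^{h^\mu}$.
\end{proof}

We next consider strong solutions. Part (1) below extends \cite[Theorem 4.1]{CD} to functions $h$ that are only Lipschitz, for which the drift of the bridge may be discontinuous.

\begin{theorem}\label{t:strong}
\begin{enumerate}
\item Let $h$ be as in Theorem \ref{t:h}, and let $G\subset[0,T)\times\bE$ be a relatively open set that $(t,X_t)$ does not leave under $Q^h$. Suppose that, on $G$, $h$ is finite and continuous, $b$ is locally bounded, and $b$, $\sigma$ and $h$ are locally Lipschitz in space, uniformly in time. Then \eqref{e:br} has a strong solution with law $Q^h$, and pathwise uniqueness holds among solutions of finite energy.
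\item In Example \ref{x:cont}, suppose that $\sigma$ is continuous and that its spatial gradient is in $L^q_{\rm loc}([0,T]\times\R^d)$ for some $q>d+2$. Then, for all $x,z\in\R^d$, equation \eqref{e:br} with $h=h^z$ has a unique strong solution on $[0,T]$, and $X_T=z$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Yamada--Watanabe argument it suffices to prove pathwise uniqueness among solutions with law $Q^h$. In (2) the drift is locally bounded on the open set $\{h^z>0\}$. For such $\sigma$ and bounded measurable drift, pathwise uniqueness holds by Zhang's extension \cite{Zh} of Veretennikov's theorem \cite{Ve}. The claim follows by localisation.

In (1) we may assume that $h>0$ on $G$. Let $X$ and $X'$ be two solutions driven by the same $W$, and let $\theta$ and $\theta'$ be the corresponding processes. Let $\rho$ be the first time that one of them leaves a given relatively open set with compact closure in $G$. Put
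\[
\rho_0=\rho\wedge\inf\{t:X_t\ne X_t'\},\qquad
\rho_1=\rho\wedge(\rho_0+\delta)\wedge\inf\Big\{t\ge\rho_0:\int_{\rho_0}^t(|\theta_u|+|\theta_u'|)^2du\ge1\Big\},
\]
and let $V=E\sup_{t\le\rho_1}|X_t-X_t'|^2$ and $V'=E\int_{\rho_0}^{\rho_1}|\theta_u-\theta_u'|^2du$. Both are finite.

Subtract the two instances of \eqref{e:log} at time $\rho_1$ and take $L^2$ norms. Since $\log h$ is locally Lipschitz, the Cauchy--Schwarz inequality gives $\sqrt{V'}\le C\sqrt V+\frac12\sqrt{V'}$. Subtracting the two equations, and writing $\sigma\theta-\sigma'\theta'=(\sigma-\sigma')\theta+\sigma'(\theta-\theta')$, gives $V\le C\delta(V+V')$ for $\delta\le1$. Hence $V=0$ for small $\delta$. Since $\rho_1>\rho_0$ on $\{\rho_0<\rho\}$, we conclude that $\rho_0=\rho$ a.s.
\end{proof}

We finish with the counterexample. One coordinate of the conditioned process will make infinitely many excursions of unit size. They are short and occur at random times, so a fixed time is unlikely to fall within one of them.

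\begin{proof}[Proof of Theorem \ref{t:ce}]
Let $\chi\ge0$ be smooth, supported in $[0,1]$, with maximum $1$. Put $F(u)=\sum_{n\ge1}\chi((u-4^n)/n)$. Then $F'$ and $F''$ vanish at infinity. With $U=-\log X^2$, consider
\begin{align*}
dX^1&=dW^1+F'(U)\,dW^2+\tfrac12F''(U)\,dt,\\
dX^2&=-X^2\,dW^2+\tfrac12X^2\,dt,\\
dX^3&=-X^3\,dW^2+\tfrac12(X^3+X^2U^4)\,dt .
\end{align*}
Here superscripts on $X$ and $W$ denote coordinates. The terms $F'(U)$, $F''(U)$ and $X^2U^4$ extend continuously by zero to $X^2=0$. The second equation has the unique solution $X^2_t=X^2_0e^{-W^2_t}$. Then $X^1$ is obtained by integration, and
\[
X^3_t=e^{-W^2_t}\Big(X^3_0+\tfrac12\int_0^tX^2_0\,(W^2_s-\log X^2_0)^4\,ds\Big).
\]
So the solution is global, pathwise unique and $\bE$-valued. It is continuous in probability, locally uniformly in time, as a function of its starting point. This gives Assumption \ref{a:wp} and (1).

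The state space is the union of three invariant sets. On $\{x_2=x_3=0\}$ the process is a linear Brownian motion. On $\{x_2=0,\ x_3>0\}$ it is a planar Brownian motion in the coordinates $(x_1,\log x_3)$. On $\{x_2>0\}$ we use the coordinates $(\xi,u,\alpha)\in\R^2\times[0,\infty)$ given by
\[
(x_1,x_2,x_3)=(\xi+F(u),\,e^{-u},\,e^{-u}\alpha).
\]
In these coordinates the process is $(\xi_t,U_t,A_t)$, where $\xi$ and $U$ are independent Brownian motions and $A_t=\alpha+\frac12\int_0^tU_s^4ds$.

Let $m$ be the sum of the Lebesgue measures in the three coordinate systems. Use the Gaussian kernels and Lemma \ref{l:dens} within the three sets, and put $p=0$ between different sets. This density satisfies the Chapman--Kolmogorov equations everywhere. It also satisfies \eqref{e:dual}. Indeed, $p(s-t,x,\cdot)$ is bounded uniformly for small $t$, and the mass that $p(t,y,z)\,m(dy)$ puts outside any neighbourhood of $z$ tends to zero.

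We now change $p$ at the single terminal point $0$, which is $m$-null. With $\phi$ from Lemma \ref{l:phi}, put $p(s,y,0)=0$ if $y_2=0$, and otherwise
\[
p(s,y,0)=s^{-1/2}e^{-\xi^2/2s}\int_1^2\phi(c^2s,cu)\,e^{-c^6\alpha}\,dc ,
\]
where $(\xi,u,\alpha)$ are the coordinates of $y$. The equations for other terminal points are unaffected. Near $y_2=0$, each derivative in $y$ costs at most a power of $e^u$. Since $\alpha\ge0$ and all derivatives of $\phi$ decay faster than exponentially, all derivatives of $p(\cdot,\cdot,0)$ tend to zero as $y_2\to0$. This proves (3).

Fix $T$ and a starting point with $x_2>0$. By Lemma \ref{l:phi} and Brownian scaling, $\phi(c^2(T-t),cU_t)e^{-c^6A_t}$ is a martingale on $[0,T)$. Under the law that it defines, $(T-t)U_t\to c^{-3}$. Hence $h(t,y)=p(T-t,y,0)$ is an $h$-function, which is the Chapman--Kolmogorov equation at $0$. Moreover, $Q^h$ is a mixture of such laws over a random $c\in[1,2]$ with a bounded density. Thus, $Q^h$-a.s.,
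\[
\xi_t\to0,\qquad (T-t)U_t\to c^{-3},\qquad A_t=O((T-t)^{-3}).
\]
It follows that $X^2_t\to0$, $X^3_t\to0$ and $X^1_t-F(U_t)\to0$. As $U$ is continuous and tends to infinity, $\limsup X^1_t=1$ and $\liminf X^1_t=0$. Together with Theorem \ref{t:h}(3), this proves (4).

It remains to check \eqref{e:dual} at $0$. If $F(U_t)\ne0$, then $U_t\in[4^n,4^n+n]$ for some $n$, so $\log_4U_t$ is within $o(1)$ of an integer as $t\uparrow T$. On the other hand,
\[
\log_4U_t=-3\log_4c-\log_4(T-t)+o(1).
\]
Since $c$ has a bounded density, $Q^h(F(U_t)\ne0)\to0$. So $X_t\to0$ in $Q^h$-probability, which is \eqref{e:dual} with $s=T$. For starting points with $x_2=0$, both this condition and the Chapman--Kolmogorov equation at $0$ are trivial. This proves (2).
\end{proof}

\appendix

\section{Differentiability of $h$-functions}\label{s:diff}

\begin{lemma}\label{l:diff}
Let $Dh$ be a gradient of the $h$-function $h$, and let $P=P^{s_0,y_0}$, where $h(s_0,y_0)<\infty$. Then $P$-a.s., for almost every $t\in(s_0,T)$ at which $(t,X_t)$ is elliptic, $h(t,\cdot)$ is differentiable at $X_t$ with gradient $Dh(t,X_t)$.
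\end{lemma}

\begin{proof}
First, $h$ is a.s.\ bounded near every such point $(t,X_t)$. Indeed, $h$ is finite at a slightly earlier point of the path in the same cylinder of ellipticity. Fix $t'\in(t,T)$, apply (H2) to $(s,v)\mapsto E^{s,v}[h(t',X_{t'})\wedge n]$, and let $n\to\infty$. It therefore suffices to work in an open cylinder $G$ on which $h$ is bounded and \eqref{e:ell} holds.

Put $Z_u=(\mathbf 1_GDh)(u,X_u)$ and $N_u=h(u,X_u)$. It\^o's formula for $e^{-N}$ gives $E\int e^{-N}d\langle N\rangle\le2$, whence $E\int|Z_u|^2du<\infty$. Let
\[
Z^*_t=\sup_{\ell>0}\Big(\frac1\ell\int_t^{t+\ell}|Z_u|^2du\Big)^{1/2}.
\]
The weak type maximal inequality gives $\int_{s_0}^TZ^*_t\,dt\le C(\int|Z_u|^2du)^{1/2}$. So $EZ_t^*<\infty$ for almost every $t$. We now use Lebesgue's differentiation theorem, conditional dominated convergence and the Markov property. They show that, for $dt\otimes P$-almost every $(t,\omega)$ with $(t,X_t)\in G$, the point $(t,y)=(t,X_t)$ satisfies
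\begin{equation}\label{e:leb}
E^{t,y}\Big(\int_t^{t+r^2}|Z_u-Dh(t,y)|^2du\Big)^{1/2}=o(r),\qquad r\to0 .
\end{equation}
This holds first for dyadic $r$, and then for all $r$ by monotonicity.

Fix such a point and put
\[
w(s,v)=h(s,v)-h(t,y)-Dh(t,y)\cdot(v-y).
\]
If $\tau\le s+5r^2$ is a stopping time up to which the path stays in $G$, then
\begin{equation}\label{e:almost}
|w(s,v)-E^{s,v}w(\tau,X_\tau)|\le Cr^2 .
\end{equation}

Fix $K\ge2$. For small $r$, let $\tau$ be the exit time from $(t-r^2,t+4r^2)\times B_{(K+1)r}(y)$. The function $V(s,v)=E^{s,v}|w(\tau,X_\tau)|$ is caloric in this cylinder. Under $P^{t,y}$,
\[
w(\tau,X_\tau)=\int_t^\tau(Z_u-Dh(t,y))\cdot dM_u+O(r^2).
\]
So $V(t,y)=o(r)$ by \eqref{e:leb} and the Burkholder--Davis--Gundy inequality. By (H2) and \eqref{e:almost},
\begin{equation}\label{e:top}
\sup_{|v-y|\le Kr}|w(t+2r^2,v)|=o(r).
\end{equation}

Let $\omega(r)$ be the supremum of $|w|$ on $[t,t+r^2]\times\overline B_r(y)$. Start the process in this set, and stop it at time $t+2r^2$ or on leaving $B_{Kr}(y)$. By \eqref{e:cheb}, the second alternative has probability at most $C_0K^{-2}$, with $C_0=C_0(d,\Lambda)$. Hence \eqref{e:almost} and \eqref{e:top} give $\omega(r)\le o(r)+C_0K^{-2}\omega(Kr)$. For $K\ge2C_0$ this yields
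\[
\frac{\omega(r)}r\le o(1)+\frac12\,\frac{\omega(Kr)}{Kr}.
\]
Iteration shows that $\omega(r)/r$ is bounded as $r\to0$. Taking upper limits then gives $\omega(r)=o(r)$, which proves the claim.
\end{proof}

\section{Some technical results}

In this appendix $U$ is a linear Brownian motion started at $u$, unless stated otherwise.

\begin{lemma}\label{l:dens}
The process $(U_t,\alpha+\frac12\int_0^tU_s^4ds)$ has a continuous transition density $\bar p$ with respect to Lebesgue measure on $\R^2$. It is bounded for $t$ in compact subsets of $(0,\infty)$ and satisfies the Chapman--Kolmogorov equations everywhere. Moreover, $\bar p(t,\cdot,(u,\alpha))$ is the density of $(U_t,\alpha-\frac12\int_0^tU_s^4ds)$.
\end{lemma}

\begin{proof}
Condition on the values $U_{jt/5}$, $1\le j\le5$. Then $\frac12\int_0^tU_s^4ds$ is a sum of five independent terms. In each of the five Brownian bridges, condition further on all coefficients of the sine expansion except the first. The term becomes a quartic polynomial in a standard Gaussian variable, whose leading coefficient is a fixed positive multiple of $t^3$. By van der Corput's lemma, its characteristic function is at most $C(t^3|\lambda|)^{-1/4}$ in modulus.

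Hence, given $U_t=u'$, the characteristic function of $\frac12\int_0^tU_s^4ds$ is bounded by $C(1+t^3|\lambda|)^{-5/4}$, uniformly in $u$ and $u'$. Fourier inversion gives a conditional density that is continuous in all variables and bounded by $Ct^{-3}$. Multiplying by the Gaussian kernel gives $\bar p$.

The two sides of the Chapman--Kolmogorov equation agree for almost every terminal point and are continuous in it, so they agree everywhere. Time reversal of the Brownian bridge shows that the conditional density is symmetric in $(u,u')$. This gives the last claim.
\end{proof}

\begin{lemma}\label{l:phi}
There is a smooth function $\phi:(0,\infty)\times\R\to(0,\infty)$ with the following properties. For all $s>0$ and $u\in\R$,
\[
\phi(s-t,U_t)\exp\Big(-\frac12\int_0^tU_v^4\,dv\Big),\qquad 0\le t<s,
\]
is a martingale. Under the law on $C([0,s),\R)$ that it defines, $(s-t)U_t\to1$ a.s.\ as $t\uparrow s$. Every derivative of $\phi$ is $O(e^{-n|u|})$ for every $n$, locally uniformly in $s$.
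\end{lemma}

\begin{proof}
Let $\psi$ be a positive increasing solution of $\psi''=u^4\psi$. Then $\beta=\psi'/\psi$ is positive, and $\beta(u)\sim u^2$ as $u\to+\infty$ by the Liouville--Green asymptotics. Let $\Pi^u$ be the law of the solution of $dU=\beta(U)\,dt+dW$ started at $u$. By Feller's test it explodes to $+\infty$ at an a.s.\ finite time $\zeta$. As $t\uparrow\zeta$,
\[
\frac d{dt}\,\frac1{U_t-W_t}=-\frac{\beta(U_t)}{(U_t-W_t)^2}\longrightarrow-1 ,
\]
so $(\zeta-t)U_t\to1$.

The function $\Pi^u(\zeta\le s)$ is a smooth solution of $\partial_sv=\frac12v''+\beta v'$. So is its derivative $q(s,u)\ge0$ in $s$, which is the density of $\zeta$. If $q$ vanished at some $(s,u)$, the strong maximum principle would give $q=0$ on $(0,s]\times\R$. The Markov property would then exclude explosion. Hence $q>0$.

Write $\Pi_tf(u)=\Pi^u[f(U_t);t<\zeta]$. We claim that
\begin{equation}\label{e:exit}
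\Pi_tq(s,\cdot)(u)=q(s+t,u)\qquad\text{for all }s,t>0,\ u\in\R .
\end{equation}
For fixed $(t,u)$, the Markov property gives equality for almost every $s$, and Fatou's lemma gives $\le$ for every $s$. For fixed $s$, the difference of the two sides is thus a nonnegative solution of the same parabolic equation in $(t,u)$. For almost every $s$ it vanishes at $(n,0)$ for all integers $n\ge1$, and hence it vanishes identically. The semigroup property extends \eqref{e:exit} to every $s$.

By Girsanov's theorem, $\Pi^u$ restricted to $\cB_t\cap\{t<\zeta\}$ has density $\psi(U_t)\exp(-\frac12\int_0^tU_v^4dv)/\psi(u)$ with respect to Wiener measure. So \eqref{e:exit} gives the martingale property for $\phi=\psi q$. Call the associated law $\Pi^u_s$. For $\Gamma\in\cB_t$, the Markov property gives
\[
\Pi^u(\Gamma,\ \zeta\in ds)=\Pi^u_s(\Gamma)\,q(s,u)\,ds\quad\text{on }\{s>t\}.
\]
Thus $\Pi_s^u$ is a version of $\Pi^u(\,\cdot\,|\zeta=s)$. Put $k(s,u)=q(s,u)\,\Pi^u_s((s-t)U_t\not\to1)$. Then $\int k(s,u)\,ds=0$ for every $u$, so $k(s,\cdot)=0$ a.e.\ for almost every $s$. Also $k(s+t,\cdot)=\Pi_tk(s,\cdot)$, and the kernel of $\Pi_t$ is absolutely continuous. Therefore $k\equiv0$.

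Finally, let $\varphi_0$ be the ground state of $-\frac12\partial_u^2+\frac12u^4$. It satisfies $\varphi_0(u)=O(e^{-u^2})$. By intrinsic ultracontractivity \cite{DS}, for each $t>0$ the heat kernel of this operator lies between two positive multiples of $\varphi_0(u)\varphi_0(u')$. The martingale property therefore gives $\phi(s,u)\le C_t\,\phi(s,0)\,\varphi_0(u)$ for $s>t$. Interior estimates for $\partial_s\phi=\frac12\phi''-\frac12u^4\phi$, on parabolic cylinders of radius comparable to $(1+|u|)^{-2}$, extend this bound to all derivatives with the loss of a power of $1+|u|$.
\end{proof}

\end{document}
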